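# Monotonicity for fractional equations in a half-space: unbounded solutions and non-Lipschitz nonlinearities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nonnegative solutions of $(-\Delta)^su=f(u)$ in a half-space that vanish outside it. If $f$ is globally Lipschitz, we prove that every nontrivial solution satisfies $\partial_Nu>0$, with no boundedness assumption on $u$ and no sign condition on $f(0)$. We also prove monotonicity for non-Lipschitz $f$, which may even be discontinuous when $s>1/2$. For these monotone solutions, $\partial_Nu>0$ holds when $f$ is Hölder continuous with exponent $1/(1+2s)$, and this exponent is optimal. The proof does not use moving planes.

## 1. Introduction

Let $N\ge2$, $0<s<1$ and $L=(-\Delta)^s$. Write $H=\{x=(x',x_N):x_N>0\}$ and $\Sigma_a=\{0<x_N<a\}$. We consider
$$
Lu=f(u)\ \text{ in }H,\qquad u=0\ \text{ in }\mathbb R^N\setminus H. \tag{1.1}
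$$
Put $\langle y\rangle=1+|y|$ and $\|w\|_*=\int|w(y)|\langle y\rangle^{-N-2s}dy$. A *solution* is a **nonnegative** function $u\in C(\mathbb R^N)$ with $\|u\|_*<\infty$ that satisfies (1.1) in the sense of distributions. The condition $\|u\|_*<\infty$ is the usual one needed to define $Lu$. Nonnegative classical solutions are solutions in this sense.

### Previous results

After work of Fall–Weth [10] and Quaas–Xia [11] on special nonlinearities, the inequality $\partial_Nu>0$ was proved for nontrivial solutions in the following cases.

- Barrios, Del Pezzo, García-Melián and Quaas [1]: $f\in C^1$ and $u$ is bounded.
- Barrios, García-Melián and Quaas [2]: $f$ is locally Lipschitz and $u$ is bounded.
- Chen, Guo and Wu [7] (2026): $f$ is locally Lipschitz, $f(0)\ge0$, and $u$ is bounded on every slab $\Sigma_a$.

To my knowledge, the last two are the best available results. For $s=1$, Berestycki, Caffarelli and Nirenberg [3] proved monotonicity of positive, possibly unbounded solutions when $f$ is globally Lipschitz and $f(0)\ge0$.

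### New results

We use three hypotheses on $f:[0,\infty)\to\mathbb R$ and $u$.

**(R)** If $s>1/2$, then $f$ is Borel and locally bounded. If $s\le1/2$, then $f\in C^\alpha_{\rm loc}([0,\infty))$ for some $\alpha\in(1-2s,1)$.

**(Z)** At least one of the following holds:

- (Z1) $f(t)-f(0)=O(t)$ as $t\downarrow0$;
- (Z2) $f(t)\ge\mu t$ on $[0,t_0]$ for some $\mu,t_0>0$;
- (Z3) $f$ is continuous at $0$, $f(0)<0$, and $u$ is bounded.

**(G)** The function $f(u)/(1+u)$ is bounded on every slab $\Sigma_a$.

Condition (G) holds for *every* solution if $|f(t)|\le C(1+t)$. It holds for *every* locally bounded $f$ if $u$ is bounded on slabs. For bounded $u$ and continuous $f$, condition (Z) is automatic unless $f(0)=0$.

**Theorem 1.** *Let $u\not\equiv0$ be a solution of (1.1), and assume (R), (Z) and (G). Then $u\in C^1(H)$, and:*

*(a) $u$ is nondecreasing in $x_N$.*

*(b) If $f$ is continuous, then $u$ is positive and strictly increasing in $x_N$ in $H$.*

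*(c) If $f\in C^{1/(1+2s)}_{\rm loc}([0,\infty))$, then $\partial_Nu>0$ in $H$.*

The hypothesis in (c) implies (R), since $1/(1+2s)>1-2s$. Its exponent cannot be lowered.

**Theorem 2.** *For every $0<\alpha<1/(1+2s)$ there are $f\in C^\alpha([0,\infty))$ satisfying (R) and (Z1), and a bounded solution $u\not\equiv0$, such that $\partial_Nu$ vanishes on a hyperplane in $H$.*

Theorem 1 is new already for smooth $f$.

**Corollary 3.** *Let $f$ be locally Lipschitz on $[0,\infty)$, with $f(0)$ of any sign.*

*(i) If $|f(t)|\le C(1+t)$, in particular if $f$ is globally Lipschitz, then every solution $u\not\equiv0$ satisfies $u>0$ and $\partial_Nu>0$ in $H$.*

*(ii) For $f$ of arbitrary growth, the same holds for every solution $u\not\equiv0$ that is bounded on slabs.*

*(iii) For $f(t)=t-1$, problem (1.1) has no solution, bounded or not.*

Part (ii) contains the monotonicity theorems of [1], [2] and [7]. Part (iii) removes the boundedness assumption from [1, Corollary 3].

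The non-Lipschitz part of Theorem 1 fails for $s=1$. For $k>2$, the function
$$u=1-(1-x_N)_+^k+(1-|x-3e_N|^2)_+^k$$
is positive and bounded in $H$, vanishes on $\partial H$, and is not monotone. It solves $-\Delta u=f(u)$ with $f\in C^{1-2/k}$ smooth and positive near $0$.

I do not know whether (Z) and (G) can be removed. In particular, solutions of $Lu=u^p$, $p>1$, that are unbounded on some slab are not covered.

### Method

On each vertical line, the superlevel sets of $u$ are unions of intervals. Let $v$ be the part of $u$ formed by the intervals whose midpoint lies below a height $\lambda$. Since $u$ takes equal values at the two ends of such an interval, testing the equation with $\partial_Nv$ eliminates $f$. What remains is a balance of forces in which the rest of $u$ pulls $v$ strictly upward. We show that no compensating force comes from horizontal infinity, so $v=0$.

The decomposition into intervals comes from Brock's continuous Steiner symmetrization [4]. The strict attraction between intervals was used by Carrillo, Hittmeir, Volzone and Yao [6], and for fractional energies in [8, 9]. The main new steps here are a localized form of this argument for solutions of infinite energy (Proposition 9) and an a priori estimate valid for either sign of $f(0)$ (Proposition 7).

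## 2. Linear tools

Let $K(z)=c_{N,s}|z|^{-N-2s}$, so that $Lw(x)=\mathrm{p.v.}\int(w(x)-w(y))K(x-y)\,dy$. Let $\Phi(z)=b_{N,s}|z|^{2s-N}$ be the fundamental solution of $L$. We write $B_r^+=B_r\cap H$ and identify $\xi\in\mathbb R^{N-1}$ with $(\xi,0)$. Recall that $L(x_N)_+^s=0$ in $H$.

We use two known estimates and their rescaled versions.

**(I) Interior estimate** (see [12, Section 2]). Let $0\le\gamma<1$ and $0<\sigma<2s+\gamma$, with $\sigma\notin\mathbb N$. Reading $C^0$ as $L^\infty$,
$$\|w\|_{C^\sigma(B_{1/2})}\le C\big(\|Lw\|_{C^\gamma(B_1)}+\|w\|_{L^\infty(B_1)}+\|w\|_*\big).$$

**(B) Boundary estimate** [13, Proposition 1.1 and Theorem 1.2]. If $w\in C_c(\mathbb R^N)$ vanishes outside $H$ and $0<\gamma<s$, then
$$\|w\|_{C^s(B_{1/2})}+\|w/x_N^s\|_{C^\gamma(\overline{B^+_{1/2}})}\le C\big(\|Lw\|_{L^\infty(B_1^+)}+\|w\|_\infty\big).$$

Both apply to continuous distributional solutions. For (I), mollify. For (B), solve the equation weakly in a smooth domain between $B_{3/4}^+$ and $B_1^+$, with exterior data in $C_c^\infty(H)$ converging uniformly to $w$. These weak solutions converge uniformly to $w$ by the maximum principle.

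The next lemma is of a standard type.

**Lemma 4.** *Let $w\ge0$ be continuous on $\mathbb R^N$, with $\|w\|_*<\infty$.*

*(i) If $Lw\le Aw+b$ in $B_1$, with constants $A,b\ge0$, then $\sup_{B_{1/2}}w\le C_A(\|w\|_*+b)$.*

*(ii) If $Lw\ge-\omega(w)$ in $B_{2r}(x)$, with $\omega\ge0$ continuous and nondecreasing, then*
$$\int\frac{w(y)\,dy}{(r+|y-x|)^{N+2s}}\le C(N,s)\big(r^{-2s}w(x)+\omega(w(x))\big).$$

*Proof.* Fix $\zeta\in C_c^\infty(B_1)$ with $0\le\zeta\le1$ and $\zeta=1$ near $0$.

(i) We have $L(\zeta\Phi)=\delta_0-\Gamma$, where $\Gamma=L((1-\zeta)\Phi)$ is bounded. Since $\zeta\Phi$ is integrable with compact support, $|\Gamma(y)|\le C\langle y\rangle^{-N-2s}$. Rescale this identity and convolve it with mollifications of $w$. In the limit, for $B_{2r}(x)\subset B_1$,
$$w(x)\le Cr^{2s}\sup_{B_r(x)}(Aw+b)+Cr^{-N}\|w\|_*.$$
Let $\Lambda=\max_{\overline B_1}(1-|x|)^Nw(x)$. At an interior maximum point take $r=\varepsilon(1-|x|)$, with $\varepsilon\le1/2$. Then
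$$\Lambda\le C\varepsilon^{2s}(2^NA\Lambda+b)+C\varepsilon^{-N}\|w\|_*.$$
Choosing $\varepsilon$ small proves (i).

(ii) By scaling, take $r=1$ and $x=0$. Suppose first that $w$ is smooth. The function $\psi=w-w(0)\zeta$ attains a nonpositive global minimum at some $\bar x\in\overline B_1$, and $w(\bar x)\le w(0)$. Hence
$$\omega(w(0))+Cw(0)\ge-L\psi(\bar x)\ge c\int\frac{\psi(y)-\psi(\bar x)}{\langle y\rangle^{N+2s}}\,dy\ge c\|w\|_*-Cw(0).$$
In general, apply this to mollifications of $w$. They satisfy the hypothesis on $\overline B_1$ up to an error tending to zero. ∎

For $z=(z',z_N)$ define the tangential and normal differences
$$D'_zw(x)=w(x'+z',x_N)-w(x'-z',x_N),$$
$$D^N_zw(x)=w(x',x_N+z_N)-w(x',x_N-z_N).$$

**Lemma 5.** *Let $\rho\ge1$ and $\beta\in(s,2s)\setminus\{1\}$. Let $0\le w\in C_c(\mathbb R^N)$ vanish outside $H$, with $\|w\|_\infty+\|Lw\|_{L^\infty(B_{8\rho}^+)}\le S$. Then, for $x\in B_\rho$ and $|z|\le1$,*
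$$
\begin{aligned}
|w(x+z)-w(x)|&\le CS|z|^s,\\
|D'_zD_z^Nw(x)|&\le CS|z|^\beta,\\
|D'_zw(x)|&\le CS|z|^\beta\quad\text{if }\beta<1,
\end{aligned}\tag{2.1}
$$
*where $C=C(N,s,\rho,\beta)$.*

*Proof.* The first bound follows from (B). Let $a\in[0,CS]$ be the value of $w/y_N^s$ at $(x',0)$, and put $\tilde w(y)=w(y)-a(y_N)_+^s$. Then
$$|\tilde w(y)|\le CS|y-(x',0)|^\beta\qquad(y\in\mathbb R^N). \tag{2.2}$$
In $B_{4\rho}$ this follows from (B) with $\gamma=\beta-s$. Elsewhere it follows from $|w|\le S$ and $a\le CS$.

Note that $D'_zw=D'_z\tilde w$. Let $d=|x_N|$. If $|z|\ge d/2$, the two remaining bounds follow from (2.2). If $|z|<d/2$ and $x_N<0$, the differences vanish. Finally, for $x_N>0$ set
$$\tilde w_d(y)=d^{-\beta}\tilde w(x+dy). \tag{2.3}$$
Then $|\tilde w_d(y)|\le CS\langle y\rangle^\beta$, and $|L\tilde w_d|\le d^{2s-\beta}S$ in $B_1$. Since $\beta<2s$, estimate (I) gives $\|\tilde w_d\|_{C^\beta(B_{1/2})}\le CS$. This proves both bounds for $|z|<d/2$. When $\beta>1$, we use that $D'_zD^N_z$ annihilates affine functions. ∎

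## 3. Local properties of solutions

For $0<\varepsilon\le1$ put
$$K_\varepsilon(z)=c_{N,s}(\varepsilon^2+|z|^2)^{-(N+2s)/2},\qquad L_\varepsilon u=\|K_\varepsilon\|_{L^1}u-K_\varepsilon*u.$$

**Lemma 6.** *Let $u$ be a solution, assume (R), and fix $\beta\in(s,2s)\setminus\{1\}$ and $\rho\ge1$. The following hold, with constants that may depend on $u$ and $\rho$ but not on $\varepsilon$.*

*(i) $u\in C^s_{\rm loc}(\mathbb R^N)\cap C^1(H)$, and $-Cx_N^{\beta-1}\le\partial_Nu\le Cx_N^{s-1}$ in $B_\rho^+$.*

*(ii) As a distribution on all of $\mathbb R^N$, $Lu$ is a function $g\in L^1_{\rm loc}$. It equals $f(u)$ in $H$, and $-C|x_N|^{-s}\le g\le0$ in $B_\rho\setminus\overline H$.*

*(iii) $L_\varepsilon u\to f(u)$ a.e. in $H$ as $\varepsilon\to0$, and $-Cx_N^{-s}\le L_\varepsilon u\le C$ in $B_\rho^+$.*

*Proof.* Take $\chi\in C_c^\infty(\mathbb R^N)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{9\rho}$, and let $w=\chi u$. In $B_{8\rho}^+$ we have $Lw=f(u)+Q$, where $Q=K*((1-\chi)u)$ is smooth on $\overline B_{8\rho}$. Thus Lemma 5 applies to $w$, and $u\in C^s_{\rm loc}(\mathbb R^N)$.

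(i) For $x\in B_\rho^+$ we claim that the function $\tilde w_d$ of (2.3) is bounded in $C^1$ near $0$, uniformly in $x$. If $s>1/2$, this follows from (I).

If $s\le1/2$, note that in $B_1$
$$L\tilde w_d(y)=d^{2s-\beta}\Big[f\big(d^\beta\tilde w_d(y)+ad^s(1+y_N)^s\big)+Q(x+dy)\Big].$$
A uniform $C^\gamma(B_r)$ bound for $\tilde w_d$, with $\gamma<1$ and $r\le1/2$, gives a uniform $C^{\alpha\gamma}(B_r)$ bound for the right side. By (I), $\tilde w_d$ is then uniformly bounded in $C^\sigma(B_{r/2})$ for every noninteger $\sigma<2s+\alpha\gamma$. The map $\gamma\mapsto2s+\alpha\gamma$ has fixed point $2s/(1-\alpha)>1$, so finitely many steps prove the claim.

Now $\partial_Nu(x)=sa\,x_N^{s-1}+x_N^{\beta-1}\partial_N\tilde w_d(0)$ with $0\le a\le C$. This gives (i).

(ii) For $x_N<0$ put $g(x)=-\int u(y)K(x-y)\,dy$, and put $g=f(u)$ in $H$. The stated bound holds because $u\le C(y_N)_+^s$ on bounded sets. Clearly $Lu=g$ away from $\partial H$.

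To exclude a contribution on $\partial H$, let $\psi\in C_c^\infty(\mathbb R^N)$ and $\psi_\delta(y)=\psi(y)\zeta(y_N/\delta)$, where $\zeta\in C_c^\infty(-1,1)$ equals $1$ near $0$. Then $|L\psi_\delta|\le C\delta(\delta+|y_N|)^{-1-2s}$ everywhere, and $|L\psi_\delta|\le C\delta\langle y\rangle^{-N-2s}$ outside a fixed ball. Hence $\int u|L\psi_\delta|\le C\delta^{1-s}$. Letting $\delta\to0$ in $\int uL(\psi-\psi_\delta)=\int g(\psi-\psi_\delta)$ proves (ii).

(iii) Let $\Phi_\varepsilon(z)=b_{N,s}(\varepsilon^2+|z|^2)^{(2s-N)/2}$. We use the classical identity $L\Phi_\varepsilon=K_\varepsilon/\|K_\varepsilon\|_{L^1}$, whose right side is the Poisson kernel of [5]. It gives
$$L_\varepsilon\psi=J_\varepsilon*L\psi,\qquad J_\varepsilon:=\|K_\varepsilon\|_{L^1}(\Phi-\Phi_\varepsilon)=\varepsilon^{-N}J_1(\cdot/\varepsilon),$$
for test functions $\psi$. By the Fourier transform, the same holds whenever $\psi,L\psi\in L^1$. The function $J_1$ is positive, radially decreasing and integrable. Its integral is $1$, because $L_\varepsilon\psi\to L\psi$ for test functions.

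The product rule, justified by mollifying $u$, gives $Lw=\chi g+E$, where
$$E(x)=u(x)L\chi(x)-\int(\chi(x)-\chi(y))(u(x)-u(y))K(x-y)\,dy.$$
The function $E$ is locally bounded since $1+s>2s$, and $E=-K*w$ outside $\operatorname{supp}\chi$. So $E\in L^1\cap L^\infty$. Therefore $Lw\in L^1$ and $-C(1+|y_N|^{-s})\le Lw\le C$ on $\mathbb R^N$.

It follows that $L_\varepsilon w=J_\varepsilon*Lw\to Lw$ a.e., and that $L_\varepsilon w\le C$. Convolution with $J_\varepsilon$ is a mixture of averages over centered balls, and the average of $|y_N|^{-s}$ over any ball centered at $x$ is at most $C|x_N|^{-s}$. This gives $L_\varepsilon w\ge-Cx_N^{-s}$ in $B_\rho^+$. Finally, $L_\varepsilon((1-\chi)u)\to-Q$ boundedly on $B_\rho$. ∎

## 4. An a priori estimate

In Sections 4–6 we assume the hypotheses of Theorem 1. Fix $\lambda>0$. Choose an open ball $\mathcal B\subset\{x_N>2\lambda+1\}$ and $0\le\phi\in C_c^\infty(\mathcal B)$ with $\int\phi=1$. In case (Z2) we also require
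$$L\phi<\mu\phi\quad\text{in }\mathbb R^N. \tag{4.1}$$
This can be arranged. For any nonzero test function $\phi\ge0$, the set $\{L\phi\ge0\}$ is a compact subset of $\{\phi>0\}$. Hence $L\phi<C\phi$ everywhere for some $C$, and it suffices to dilate, translate and normalize.

For $\xi\in\mathbb R^{N-1}$ define
$$m(\xi)=\int_{\xi+\mathcal B}u,\qquad M(\xi)=\int\frac{u(y)\,dy}{\langle y-\xi\rangle^{N+2s+2}},\qquad T(\xi)=\int\frac{u(y)\,dy}{\langle y-\xi\rangle^{N+2s}}.$$
Constants in this section may depend on $u,f,\lambda,\phi$, but **not on $\xi$**. Clearly
$$m\le CM\le CT\le C\langle\xi\rangle^{N+2s}. \tag{4.2}$$

**Proposition 7.**

*(i) $M\le Cm$. In particular $m>0$.*

*(ii) Let $\rho\ge1$ and $\beta\in(s,2s)\setminus\{1\}$. For $x\in B_\rho(\xi)$ and $|z|\le1$ we have $u(x)\le Cm(\xi)$, and (2.1) holds with $w=u$ and $S=m(\xi)$.*

*(iii) For $R\ge1$ let*
$$\Theta_R(\xi)=\int\min\Big\{1,\frac{|y-\xi|}{R+|\xi|}\Big\}\frac{u(y)\,dy}{\langle y-\xi\rangle^{N+2s+2}}.$$
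*Then $\sup_\xi\Theta_R(\xi)/m(\xi)\to0$ as $R\to\infty$.*

*Proof.* **Step 1: two test functions.** Put $n(\xi)=\int_{\xi+\mathcal B}|f(u)-f(0)|$. For $z\neq0$ we have
$$\Delta K(z)=(N+2s)(2s+2)|z|^{-2}K(z)>0.$$
Outside $\operatorname{supp}\phi$ we have $L\phi=-K*\phi$ and $L\Delta\phi=-(\Delta K)*\phi$. Therefore
$$L\Delta\phi\le C\mathbf 1_{\mathcal B}-c\langle y\rangle^{-N-2s-2},\qquad -C\langle y\rangle^{-N-2s}\le L\phi\le C\mathbf 1_{\mathcal B}-c\langle y\rangle^{-N-2s}.$$
Test (1.1) with $\Delta\phi(\cdot-\xi)$, whose integral is zero, and with $\phi(\cdot-\xi)$. We obtain
$$M\le C(m+n),\qquad cT\le C(m+n)-f(0),\qquad |f(0)|\le C(T+n). \tag{4.3}$$
Let $\kappa=0$ if (Z1) holds, and $\kappa=1$ otherwise. By (G), for every $a>0$,
$$|f(u)-f(0)|\le C_a(u+\kappa)\quad\text{in }\Sigma_a. \tag{4.4}$$
Hence
$$M+n\le C(m+\kappa). \tag{4.5}$$

**Step 2: (ii) holds with $m+\kappa$ in place of $m$.** Translate so that $\xi=0$. Take $\chi\in C_c^\infty(B_{3\rho})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{2\rho}$, and put $w=\chi u$. In $B_\rho^+$,
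$$Lw=f(u)-f(0)+\tilde Q,\qquad \tilde Q:=f(0)+K*((1-\chi)u).$$
In $B_\rho$ we have $|\nabla^2\tilde Q|\le CM$. Thus $|\tilde Q-P|\le CM$ there, for some affine function $P$. For each fixed $\psi\in C_c^\infty(B_\rho^+)$, (4.4) gives
$$\Big|\int\tilde Q\psi\Big|=\Big|\int wL\psi-\int(f(u)-f(0))\psi\Big|\le C_\psi(M+\kappa).$$
Apply this to $N+1$ test functions dual to $1,x_1,\dots,x_N$. The coefficients of $P$ are then bounded by $C(M+\kappa)$. With (4.4) and (4.5), this yields
$$|Lw|\le C(w+m+\kappa)\quad\text{in }B_\rho^+.$$

By Lemma 6(ii), $Lw$ is an integrable function in $B_\rho$. It equals $-K*w\le0$ where $x_N<0$. So $Lw\le C(w+m+\kappa)$ in all of $B_\rho$. Since $\|w\|_*\le CM$, Lemma 4(i) gives $u\le C(m+\kappa)$ in $B_{\rho/2}$. As $\rho$ is arbitrary, it follows that
$$\|w\|_\infty+\|Lw\|_{L^\infty(B^+_\rho)}\le C_\rho(m+\kappa).$$
Replace $\rho$ by $8\rho$ and apply Lemma 5.

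**Step 3: $\inf m>0$ in cases (Z2) and (Z3).** Assume (Z2). If $u\le t_0$ on $\xi+\operatorname{supp}\phi$, then $\int u(y)(L\phi-\mu\phi)(y-\xi)\,dy\ge0$. This contradicts (4.1) and $u\not\equiv0$. So $u>t_0$ at some point of $\xi+\operatorname{supp}\phi$. If $m(\xi)\le1$, the Hölder bound of Step 2 gives $u\ge t_0/2$ on a ball of fixed radius inside $\xi+\mathcal B$. Hence $\inf m>0$.

Assume (Z3), and suppose $m(\xi_j)\to0$. For every $\delta>0$ we have $|f(u)-f(0)|\le\delta+C_\delta u$, so $n(\xi_j)\to0$. By (4.3), $M(\xi_j)\to0$. Since $T\le(1+r)^2M+C\|u\|_\infty r^{-2s}$ for every $r\ge1$, also $T(\xi_j)\to0$. Then (4.3) gives $f(0)=0$, a contradiction.

Thus $\kappa\le Cm$ in every case. This proves (i) and (ii), and also $n\le Cm$.

**Step 4: proof of (iii).** Let $\ell=R+|\xi|$, and let $T_r(\xi)$ be the part of the integral $T(\xi)$ over $\{|y-\xi|>r\}$. For $0<\delta\le1$,
$$\Theta_R\le\delta M+(\delta\ell)^{-2}T_{\delta\ell}.$$
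By (i), it suffices to show that $\ell^{-2}T_{\delta\ell}/m\to0$ uniformly in $\xi$ as $R\to\infty$, for each fixed $\delta$.

If $f(0)\ge0$, then $T\le Cm$ by (4.3), and the claim follows from $\ell\ge R$.

If $f(0)<0$, then (4.3) and $n\le Cm\le CT$ give $T\ge c_0>0$. When $|y-\xi|>\delta\ell$, we have $R+|y|\le(1+1/\delta)|y-\xi|$. Hence
$$\sup_\xi T_{\delta\ell}(\xi)\le C_\delta\int\frac{u(y)\,dy}{(R+|y|)^{N+2s}}\longrightarrow0\qquad(R\to\infty). \tag{4.6}$$
For large $R$, the case $\delta=1$ gives
$$Cm\ge M\ge(1+\ell)^{-2}(T-T_\ell)\ge c\ell^{-2}.$$
So $\ell^{-2}T_{\delta\ell}/m\le CT_{\delta\ell}$, and (4.6) proves the claim. ∎

## 5. Monotonicity

### The low part of $u$

For $x'\in\mathbb R^{N-1}$ and $\tau>0$, the open set $\{p\in\mathbb R:u(x',p)>\tau\}$ is a disjoint union of intervals $(a,b)$, with $0<a<b\le\infty$. Call such a component *low* if $a+b<2\lambda$, and *high* otherwise. Define
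$$v(x',p)=\int_0^\infty\sum_{I\text{ low}}\mathbf 1_I(p)\,d\tau,\qquad V(x')=\int_{\mathbb R}v(x',p)\,dp.$$
The endpoints of the component containing $p$ are semicontinuous functions of $(x',p,\tau)$, so $v$ is Borel. We have $0\le v\le u$, and $v=0$ outside $\Sigma_{2\lambda}$. Proposition 7(ii) gives
$$V\le Cm. \tag{5.1}$$
By the layer-cake formula, $u=v+v_1+v_2$, where
$$v_1(x',p)=\int_0^\infty\sum_{I\text{ high}}\mathbf 1_{I\cap(0,2\lambda)}(p)\,d\tau,\qquad v_2=u\,\mathbf 1_{\{x_N\ge2\lambda\}}.$$

**Lemma 8.** *For all $x',y'\in\mathbb R^{N-1}$ the following hold.*

*(i) $|v(x',p)-v(x',q)|\le\operatorname{osc}_{[p,q]}u(x',\cdot)$ for $p<q$.*

*(ii) The function $v(x',\cdot)$ is absolutely continuous, and $(\partial_Nv)^\pm\le(\partial_Nu)^\pm$ a.e. on the line. For every locally bounded Borel function $\Psi$ on $[0,\infty)$,*
$$\int\Psi(u(x',p))\,\partial_Nv(x',p)\,dp=0.$$

*(iii) For $h>0$ and $i=1,2$,*
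$$\int v(x',p)\,[v_i(y',p+h)-v_i(y',p-h)]\,dp\ge0.$$
*Moreover, $F_h(x',y'):=\int v(x',p)[u(y',p+h)-u(y',p-h)]\,dp$ satisfies*
$$F_h(x',y')+F_h(y',x')\ge0. \tag{5.2}$$

*Proof.* Write $U=u(x',\cdot)$.

(i) If $\tau<\min_{[p,q]}U$, then $p$ and $q$ lie in the same component. If $\tau\ge\max_{[p,q]}U$, neither lies in any component. Only the remaining levels contribute to the difference.

(ii) By Lemma 6(i), $U\in C^1(0,\infty)$ and $U'\in L^1(0,2\lambda)$. By Sard's theorem, for a.e. $\tau$ every low interval $(a,b)$ satisfies $U'(a)>0>U'(b)$. Define measures on $(0,2\lambda)$ by
$$\nu_+=\int_0^\infty\sum_{(a,b)\text{ low}}\delta_a\,d\tau,\qquad \nu_-=\int_0^\infty\sum_{(a,b)\text{ low}}\delta_b\,d\tau.$$
The one-dimensional area formula gives $\nu_\pm\le(U')^\pm dp$. The distributional derivative of the continuous function $v(x',\cdot)$ is $\nu_+-\nu_-$. This proves the first two claims. The last follows because $\Psi(U(a))=\Psi(\tau)=\Psi(U(b))$ for each low interval.

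(iii) Let $I,J$ be bounded intervals with midpoints $c_I\le c_J$. The overlap $|I\cap(J-h)|$ is a nonincreasing function of $|h-(c_J-c_I)|$. Hence, for $h>0$,
$$\int\mathbf 1_I(p)[\mathbf 1_J(p+h)-\mathbf 1_J(p-h)]\,dp\ge0.$$
The intervals forming $v$ have midpoint less than $\lambda$. The nonempty intervals forming $v_1$ have midpoint at least $\lambda$. Summing and integrating over levels proves the case $i=1$.

For $i=2$, note that $v_2(y',p-h)=0$ whenever $v(x',p)\ne0$. Finally, the same integral with $v$ in place of $v_i$ is antisymmetric in $(x',y')$. This gives (5.2). ∎

### The main inequality

For a smooth function $\eta$ on $\mathbb R^{N-1}$ put
$$\eta^\sharp(x')=\sup_{|y'-x'|\le1}\big(|\nabla\eta(y')|+|\nabla^2\eta(y')|\big).$$

**Proposition 9.** *For every $\theta\in(0,1)$ there is $C$ such that, for all $0\le\eta\in C_c^\infty(\mathbb R^{N-1})$,*
$$
\int\eta Vm\le C\int\eta^\sharp V^{1-\theta}m^{1+\theta}+C\iint\frac{(\eta(x')-\eta(y'))_+V(x')V(y')}{\langle x'-y'\rangle^{N+2s+2}}\,dx'dy'. \tag{5.3}
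$$

*Proof.* Let $I_\varepsilon=\int\eta(x')\,\partial_Nv\,L_\varepsilon u\,dx$.

**Step 1: upper bound.** By Lemmas 6 and 8(ii), on the bounded set $\operatorname{supp}\eta\times(0,2\lambda)$,
$$\partial_Nv\,L_\varepsilon u\le C_\eta\big[(\partial_Nu)^++x_N^{-s}(\partial_Nu)^-\big]\le C_\eta\big(x_N^{s-1}+x_N^{\beta-s-1}\big),$$
where $\beta>s$. The right side is integrable and independent of $\varepsilon$. The reverse Fatou lemma and Lemma 8(ii) give
$$\limsup_{\varepsilon\to0}I_\varepsilon\le\int\eta\,\partial_Nv\,f(u)\,dx=0. \tag{5.4}$$

In the rest of the proof, constants are independent of $\eta$ and $\varepsilon$. Lemma 8(ii) also gives $\int u\,\partial_Nv\,dx_N=0$. Integrating by parts in $x_N$, we obtain
$$I_\varepsilon=\int\eta v\,\partial_N(K_\varepsilon*u)\,dx=\iint\eta(x')v(x)u(x+z)k_\varepsilon(z)\,dz\,dx,$$
where
$$k_\varepsilon(z)=(N+2s)c_{N,s}\,z_N(\varepsilon^2+|z|^2)^{-(N+2s+2)/2}.$$
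The double integral converges absolutely. Split it as $I_\varepsilon^{\rm far}+I_\varepsilon^{\rm near}$, according to whether $|z|>1$ or $|z|\le1$.

**Step 2: the far part.** Insert $u=v+v_1+v_2$.

The contribution of $v_1$ is nonnegative. To see this, pair $(z',z_N)$ with $(z',-z_N)$ and use Lemma 8(iii).

The contribution of $v_2$ has a nonnegative integrand. If $x\in\Sigma_{2\lambda}$ and $x+z\in x'+\mathcal B$, then $z_N>1$ and $|z|\le C$, so $k_\varepsilon(z)\ge c$. This contribution is therefore at least $c\int\eta Vm$.

Since $k_\varepsilon$ is odd, the contribution of $v$ equals
$$\frac12\iint_{|x-y|>1}(\eta(x')-\eta(y'))\,v(x)v(y)\,k_\varepsilon(y-x)\,dx\,dy.$$
Here $|x_N-y_N|\le2\lambda$, so $|k_\varepsilon(y-x)|\le C\langle x'-y'\rangle^{-N-2s-2}$. Denoting the double integral in (5.3) by $\mathcal R$, we conclude that
$$I_\varepsilon^{\rm far}\ge c\int\eta Vm-C\mathcal R. \tag{5.5}$$

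**Step 3: the near part.** For $|z|\le1$ with $z_N>0$, write $F_\pm(x')=F_{z_N}(x',x'\pm z')$. The kernel $k_\varepsilon$ is even in $z'$ and odd in $z_N$. Hence
$$I_\varepsilon^{\rm near}=\frac12\int_{|z|\le1,\ z_N>0}k_\varepsilon(z)A(z)\,dz,\qquad A(z):=\int\eta\,(F_++F_-)\,dx'.$$
Compare $A$ with
$$A_0(z):=\sum_\pm\int\eta(x'\pm z'/2)F_\pm(x')\,dx'.$$
A change of variables in the second term and (5.2) give
$$A_0(z)=\int\eta(x'+z'/2)\big[F_{z_N}(x',x'+z')+F_{z_N}(x'+z',x')\big]dx'\ge0.$$
Taylor's formula for $\eta$ therefore yields
$$A(z)\ge-C\int\eta^\sharp\Big(|z|\,|F_+-F_-|+|z|^2(|F_+|+|F_-|)\Big)dx'. \tag{5.6}$$

We now apply Proposition 7(ii) with $\xi=x'$ and $\rho=2\lambda+3$. Together with (5.1), it gives
$$|F_\pm|\le CVm|z|^s\le CV^{1-\theta}m^{1+\theta}|z|^s.$$
Next,
$$F_+-F_-=\int v\,D_z^ND'_zu\,dx_N=-\int D_z^Nv\,D'_zu\,dx_N.$$
The first expression is bounded in absolute value by $CVm|z|^\beta$, for any $\beta\in(s,2s)\setminus\{1\}$.

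For the second, fix $\sigma\in(s,\min\{1,2s\})$. The integrand is supported in $-1\le x_N\le2\lambda+1$. There $|D'_zu|\le Cm|z|^\sigma$, and $|D_z^Nv|\le Cm|z|^s$ by Lemma 8(i). So the second expression is bounded by $Cm^2|z|^{s+\sigma}$.

Taking a weighted geometric mean of the two bounds,
$$|F_+-F_-|\le CV^{1-\theta}m^{1+\theta}|z|^{(1-\theta)\beta+\theta(s+\sigma)}.$$
Since $s+\sigma>2s$, we can choose $\beta$ so close to $2s$ that this exponent equals $2s+\gamma$ with $\gamma>0$. As $|k_\varepsilon(z)|\le C|z|^{-N-2s-1}$, (5.6) gives
$$I_\varepsilon^{\rm near}\ge-C\int_{B_1}\big(|z|^{\gamma-N}+|z|^{1-s-N}\big)dz\ \int\eta^\sharp V^{1-\theta}m^{1+\theta}. \tag{5.7}$$
The $z$-integral is finite. Combining (5.4), (5.5) and (5.7) proves (5.3). ∎

### Proof of Theorem 1(a)

The $C^1$ regularity was proved in Lemma 6. Let $k=2N+2$ and $\theta=1/(4k)$. By (4.2),
$$\int_{\mathbb R^{N-1}}\langle x'\rangle^{-2k}m^2\,dx'<\infty. \tag{5.8}$$
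For $R\ge1$ set $\eta_R(x')=(1+|x'|^2/R^2)^{-k}$ and $\ell=R+|x'|$. With constants independent of $R$,
$$\eta_R^\sharp\le\frac{C\eta_R}{\ell},\qquad(\eta_R(x')-\eta_R(y'))_+\le C\eta_R(x')\min\Big\{1,\frac{|x'-y'|}{\ell}\Big\}. \tag{5.9}$$
The first bound is a direct computation. The second is trivial if $|x'-y'|\ge\ell/2$, and otherwise follows from $|\nabla\log\eta_R|\le C/\ell$ on the segment from $x'$ to $y'$.

Inequality (5.3) remains valid for $\eta_R$. Indeed, apply it to $\eta_R\,\zeta(\cdot/j)$, where $\zeta$ is a standard cutoff, and let $j\to\infty$. Dominated convergence applies because of (5.1), (5.8) and
$$\int V(y')\langle x'-y'\rangle^{-N-2s-2}dy'\le CM(x')\le Cm(x').$$

Put $X_R=\int\eta_RVm$, which is finite. Since $\ell\ge R^{1/2}\langle x'\rangle^{1/2}$ and $2k\theta=1/2$, Young's inequality gives
$$\ell^{-1}V^{1-\theta}m^{1+\theta}\le R^{-1/2}(Vm)^{1-\theta}\big(\langle x'\rangle^{-2k}m^2\big)^\theta\le R^{-1/2}\big(Vm+\langle x'\rangle^{-2k}m^2\big).$$
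So the first term on the right of (5.3) is at most $CR^{-1/2}(X_R+1)$. By (5.9) and $v\le u\mathbf 1_{\Sigma_{2\lambda}}$, the second is at most $C\int\eta_RV\Theta_R$. By Proposition 7(iii), this is $o(1)X_R$. Hence
$$X_R\le o(1)X_R+CR^{-1/2}\qquad(R\to\infty).$$
Thus $X_R\to0$. Since $\eta_R\uparrow1$ and $m>0$, we get $V=0$ almost everywhere. This holds for every $\lambda>0$.

Suppose that $u(x',p)>u(x',q)$ for some $x'$ and $0<p<q$, and take $\lambda>q$. The strict inequality persists for $(x',p)$ in an open set. For such points and $u(x',q)<\tau<u(x',p)$, the component containing $p$ lies in $(0,q)$ and is therefore low. So $v>0$ on an open set, a contradiction. ∎

## 6. Strict monotonicity

### Proof of Theorem 1(b)

Suppose $u(x+he_N)=u(x)$ for some $x\in H$ and $h>0$. By (a), $w=u(\cdot+he_N)-u$ is nonnegative. Near $x$ it satisfies $Lw\ge-\omega(w)$, where $\omega$ is a modulus of continuity of $f$ on a suitable compact interval. Since $w(x)=0$, Lemma 4(ii) gives $w\equiv0$. Then $u$ is periodic in $x_N$ and vanishes for $x_N\le0$, so $u\equiv0$, a contradiction. Hence $u$ is strictly increasing in $H$, and therefore positive. ∎

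### Proof of Theorem 1(c)

Let $\alpha=1/(1+2s)$. Fix $x_0\in H$ and $r_0\in(0,1)$ with $\overline{B_{5r_0}(x_0)}\subset H$. For $0<h\le r_0$ set
$$w_h=\frac{u(\cdot+he_N)-u}{h}=\int_0^1\partial_Nu(\cdot+the_N)\,dt\ge0.$$
Here $\partial_Nu$ is locally integrable on vertical lines by Lemma 6(i). The Hölder condition gives
$$|Lw_h|\le Ch^{\alpha-1}w_h^\alpha\quad\text{in }B_{5r_0}(x_0). \tag{6.1}$$

**Step 1: a lower bound for $w_h$.** For $x\in B_{r_0}(x_0)$ let
$$S_x(h)=\int\frac{\partial_Nu(y)\,dy}{(h+|y-x|)^{N+2s}}.$$
For $\tilde x\in B_h(x)$, this is comparable to $\int w_h(y)(h+|y-\tilde x|)^{-N-2s}dy$, with constants depending only on $N$ and $s$. In particular it is finite. Also $S_x(h)\ge S_x(r_0)\ge c>0$, uniformly in $x$.

Apply Lemma 4(ii) at $\tilde x$ with $r=h$, and write $q=h^{-2s}w_h(\tilde x)$. Since $\alpha-1+2s\alpha=0$, we obtain
$$c\le S_x(h)\le C(q+q^\alpha).$$
Thus $q$ is bounded below by a positive constant, and so $q^\alpha\le Cq$. Therefore
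$$w_h\ge ch^{2s}S_x(h)\quad\text{in }B_h(x). \tag{6.2}$$
Differentiating $S_x$ and using (6.2), we find $\gamma\in(0,1)$, independent of $x$ and $h$, such that
$$-hS_x'(h)\ge ch^{-N-2s}\int_{B_{2h}(x)}\partial_Nu\ge ch^{-N-2s}\int_{B_h(x)}w_h\ge\gamma S_x(h).$$
Hence $S_x(h)\ge ch^{-\gamma}$, and (6.2) improves to
$$w_h\ge ch^{2s-\gamma}\quad\text{in }B_{r_0}(x_0). \tag{6.3}$$

**Step 2: comparison of consecutive scales.** Put $r=h^{1-\gamma\alpha}$. Since $1-\alpha=2s\alpha$, (6.1) and (6.3) give
$$|Lw_h|\le C(hw_h)^{\alpha-1}w_h\le Cr^{-2s}w_h\quad\text{in }B_{r_0}(x_0).$$
For small $h$ we have $4h\le r\le r_0/4$. The function $W(y)=w_h(x_0+ry)$ is nonnegative and satisfies $|LW|\le CW$ in $B_4$. Lemma 4(ii), Lemma 4(i) and (I) give, in turn,
$$\|W\|_*\le CW(0),\qquad\sup_{B_1}W\le CW(0),\qquad\|W\|_{C^s(B_{1/2})}\le CW(0).$$
Consequently $w_h(x_0+he_N)\le(1+C(h/r)^s)\,w_h(x_0)$, and
$$w_{2h}(x_0)=\tfrac12\big(w_h(x_0)+w_h(x_0+he_N)\big)\le(1+Ch^{s\gamma\alpha})\,w_h(x_0).$$
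Iterate along $h_j=2^{-j}h_0$, with $h_0$ small. The product $\prod_j(1+Ch_j^{s\gamma\alpha})$ converges, so
$$0<w_{h_0}(x_0)\le C\lim_{j\to\infty}w_{h_j}(x_0)=C\,\partial_Nu(x_0).$$
This completes the proof of Theorem 1. ∎

## 7. Optimality and the corollary

### Proof of Theorem 2

The function $f$ constructed below is bounded, so we may increase $\alpha$ and assume $1-2s<\alpha<1/(1+2s)$. Put $p=1/\alpha-1>2s$. Choose $U\in C(\mathbb R)\cap C^1(0,\infty)$ such that:

- $U(t)=t_+^s$ for $t\le1$;
- $U'$ is smooth and positive on $(0,\infty)\setminus\{2\}$;
- $U'(t)=|t-2|^p$ near $t=2$;
- $U'(t)=t^{-1-2s}$ for $t\ge3$.

Then $U$ is bounded and strictly increasing on $[0,\infty)$. Let $G=LU$ on $(0,\infty)$, where $L$ now acts in one variable.

Since $G=L(U-t_+^s)$ and $U-t_+^s$ vanishes on $(-\infty,1]$, the function $G$ extends smoothly to $[0,1/2]$. The derivative $G'=L(U')$ is continuous on $(0,\infty)$, because $U'\in L^1(\mathbb R)$ is locally of class $C^{2s+\delta}$ there for some $\delta>0$. For $t\ge6$, splitting the integral for $L(U')(t)$ at distance $t/2$ from $t$ gives $|G'(t)|\le Ct^{-1-2s}$. Hence $G$ is Lipschitz, and $|G'|\le CU'$ outside any fixed neighborhood of $2$.

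Define $f=G\circ U^{-1}$ on $[0,\sup U)$. It is Lipschitz outside any neighborhood of $U(2)$. Near $U(2)$ it is $C^\alpha$, because $U^{-1}$ is Hölder continuous there with exponent $1/(1+p)=\alpha$. Extend $f$ continuously by a constant on $[\sup U,\infty)$.

Then $f\in C^\alpha([0,\infty))$ satisfies (R) and (Z1). The function $u(x)=U(x_N)$ is a bounded solution of (1.1), and $\partial_Nu=0$ on $\{x_N=2\}$. ∎

### Proof of Corollary 3

A locally Lipschitz $f$ satisfies (R), (Z1) and the hypothesis of Theorem 1(c). Condition (G) holds in both (i) and (ii), so these follow from Theorem 1.

For (iii), note that $u\equiv0$ is not a solution. If $u$ were a solution, then by (i) the function $w=u(\cdot+e_N)-u$ would be nonnegative and nonzero, with $Lw=w$ in $H$. As in (4.1), choose $0\le\phi\in C_c^\infty(H)$ with $L\phi<\phi$ everywhere. Then $0=\int w\,(L\phi-\phi)<0$, a contradiction. ∎
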